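# The exact regularity of quasisymmetric maps between relative Schottky sets

Claude

*Autonomous unpublished manuscript*

**Abstract.** Merenkov proved that quasisymmetric maps between planar relative Schottky sets of area zero have a locally Lipschitz derivative, and conjectured that they have derivatives of all orders. We prove that the second derivative always exists and is continuous. It is Hölder continuous if the peripheral circles are uniformly relatively separated. On the other hand, if the second derivative is locally Lipschitz, or if the third derivative exists everywhere, then the map is Möbius. Thus the conjecture holds at order two and fails at order three for every non-Möbius map. Without separation, no modulus of continuity for the second derivative holds in general.

## 1. Introduction

A *relative Schottky set* in a domain $\Omega\subset\mathbb C$ is a set $S=\Omega\setminus\bigcup_i B_i$, where the *peripheral discs* $B_i$ are open round discs whose closures are disjoint and lie in $\Omega$. We write $C_i=\partial B_i$. All derivatives are taken along $S$:
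$$f'(p)=\lim_{S\ni q\to p}f[p,q],\qquad f[p,q]=\frac{f(q)-f(p)}{q-p}.$$

A homeomorphism $f:S\to\tilde S$ between relative Schottky sets maps peripheral circles onto peripheral circles [M12, Corollary 2.5]. It therefore extends radially to a homeomorphism $\Omega\to\tilde\Omega$, and we say that $f$ preserves orientation if this extension does. We call $f$ **admissible** if $S$ has area zero, $f$ preserves orientation, and $f$ is quasisymmetric on each compact subset of $S$.

### Previous results

**Theorem M** (Merenkov [M12, Theorems 1.2, 1.4 and 1.1]).

(a) *If $\Omega,\tilde\Omega$ are Jordan domains and $f$ is admissible, then $f$ is locally bi-Lipschitz, and $f'$ exists, is continuous and never vanishes. If $f$ is globally quasisymmetric, then $f'$ is locally Lipschitz.*

(b) *Every relative Schottky set in a bounded domain admits an orientation-preserving homeomorphism onto a relative Schottky set that is quasisymmetric in the spherical metric and is not Möbius.*

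Part (a) localizes to other domains; see [BLM, Lemma 6.1], [M26, Theorem 2.3] and (P4) below. Motivated by [HS98], Merenkov conjectured that orientation-preserving quasisymmetric maps between relative Schottky sets of area zero have derivatives of all orders [M12, Conjecture 1.3]. The existence of higher derivatives is raised again in [M14]. I know of no earlier result beyond the Lipschitz continuity of $f'$, in either direction. For the related case of tangent circle packings generated by subdivision rules, Luo and Zhang [LZ] prove $C^{1+\alpha}$-conformality.

### New results

For distinct $p,q\in S$ put
$$R_f(p,q)=\frac{f(q)-f(p)-f'(p)(q-p)}{(q-p)^2}.$$
Then
$$\frac{f'(q)-f'(p)}{q-p}=R_f(p,q)+R_f(q,p).\tag{1}$$

Two disjoint discs with radii $r,r'$ at distance $d$ have inversive distance $I=1+d/r+d/r'+d^2/(2rr')$. For $0<\Delta\le1$, call $S$ *$\Delta$-separated* if $I\ge1+\Delta$ for every pair of peripheral discs. This is the usual uniform relative separation: it follows from $d\ge\Delta\min(r,r')$, and it implies $d\ge\frac\Delta3\min(r,r')$.

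**Theorem 1.** *Let $f$ be admissible. Then $R_f$ extends continuously to $S\times S$. In particular, $f''(p)=2R_f(p,p)$ exists at every $p\in S$ and is continuous. If $S$ is $\Delta$-separated, then $f''$ is locally Hölder continuous with an exponent $\alpha>0$ depending only on $\Delta$.*

For a function $v$ on $S$, write $\operatorname{lip}v(p)=\limsup_{S\ni q\to p}|v[p,q]|$.

**Theorem 2.** *Let $f$ be admissible and not Möbius. Let $X$ be the set of points of $S$ that have no neighbourhood in $S$ on which $f$ is Möbius. Then $X$ is nonempty, closed in $S$ and without isolated points, and $\operatorname{lip}f''=\infty$ on a dense $G_\delta$ subset of $X$. In particular, $f''$ is not locally Lipschitz, and $f'''$ fails to exist at uncountably many points.*

Combined with Theorem M(b), this shows that **every** relative Schottky set of area zero in a bounded domain carries a counterexample to Merenkov's conjecture. The image set also has area zero, since $f$ is locally Lipschitz.

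**Theorem 3.** *Let $\omega$ be any modulus of continuity. There is a relative Schottky set $S$ of area zero in the unit disc with the following property. If $f$ is admissible on $S$ and $|f''(p)-f''(q)|=O(\omega(|p-q|))$ on each compact subset of $S$, then $f$ is Möbius.*

Non-Möbius admissible maps exist on this set too. So the continuity of $f''$ in Theorem 1 cannot be improved in general.

Apart from standard analysis and degree theory, the proofs use only the first sentence of Theorem M(a) and the Circle Index Lemma of He and Schramm. Comparing $f$ with Möbius maps by winding numbers after an inversion is an idea from [HS96, Lemma 3.4] and [M12, Proposition 7.4], where it bounds the second derivatives of approximating maps. We use it to obtain a maximum principle and an area bound for $f$ itself, and then iterate over scales.

## 2. Preliminaries

We write $D(a,r)$ for an open disc, $D_r=D(0,r)$, and $|E|$ for area. Circles are oriented counterclockwise. Throughout, $S$ has area zero. A point of $S$ is *buried* if it lies on no $C_i$.

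**(P1) Small discs.** Only finitely many peripheral discs of radius at least $\varepsilon$ meet a given bounded set. Since $|S|=0$, every neighbourhood of a point of $S$ therefore contains infinitely many peripheral discs. So each $C_i$ is nowhere dense in $S$, and buried points are dense by Baire's theorem.

**(P2) Three discs.** *At most two peripheral discs of radius at least $10\rho$ meet $\overline D(a,\rho)$.* Otherwise we could find three disjoint discs of radius $10\rho$ with centres in $\overline D(a,11\rho)$. Two of the centres would be at distance at most $11\sqrt3\rho<20\rho$.

**(P3) Detours.** Take a rectifiable path in $\Omega$ with endpoints in $S$. Replace each excursion into a disc $B_i$ by the shorter arc of $C_i$ with the same endpoints. The resulting *detour* is a path in $S$, at most $\pi/2$ times as long (compare [M12, Lemma 2.1]). In particular, $S$ is connected.

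The detour of a segment $[x,y]$ lies in the closed disc $E$ with diameter $[x,y]$. If $E\subset\Omega$, $v$ is continuous, and $\operatorname{lip}v\le M$ on $S\cap E$ with at most one exceptional point, it follows that
$$|v(x)-v(y)|\le\tfrac\pi2M|x-y|.$$
If $x,y\in\overline D_r$, then $E\subset\overline D_{\sqrt2r}$.

**(P4) Localization.** Let $D$ be a disc meeting $S$, with $\overline D\subset\Omega$ and with $\partial D$ tangent to no $C_i$. Replacing each nonempty arc $\partial D\cap B_i$ by $C_i\cap D$ gives a Jordan curve in $S$, as in [M12, Section 12]. It bounds a domain $\Omega_0\subset D$ in which $S\cap\Omega_0$ is a relative Schottky set.

Every $p\in S$ lies in such a domain. If $p$ is buried, take $D$ centred at $p$, as small as desired. If $p\in C_i$, take $D$ concentric with $B_i$ and slightly larger. Applying Theorem M(a) on $\Omega_0$ shows that *every admissible map is locally bi-Lipschitz and has a continuous nonvanishing derivative*.

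**(P5) Reflection** (compare [BKM]). Let $f$ be admissible and $B$ a peripheral disc. Let $\sigma,\tilde\sigma$ be the reflections in $\partial B$ and $f(\partial B)$. Then $S^*=S\cup\sigma S$ is a relative Schottky set of area zero in
$$\Omega^*=(\Omega\setminus B)\cup\sigma(\Omega\setminus B)\subset\Omega.$$
Its peripheral discs are $B_i$ and $\sigma B_i$ for $B_i\ne B$. Points of $\partial B$ and buried points of $S$ are buried in $S^*$. The same construction applies in the target.

Extend $f$ by $\tilde\sigma f\sigma$ on $\sigma S$. The extension and its inverse are locally Lipschitz: for points on opposite sides of the circle, split the segment between them where it meets the circle. So the extension is admissible.

Inversive distance is invariant under reflections and increases when a disc shrinks. Since $\sigma B_j\subset B$, the set $S^*$ is $\Delta$-separated if $S$ is.

### Good scales

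Fix $L=10^4$ and suppose $0\in S$. Call $t>0$ a **good scale** if at most one peripheral disc of radius greater than $10t$ meets $\overline D_t$. Such a disc, if there is one, is called *exceptional*.

**Lemma 4.**

(a) *There are arbitrarily small good scales. If $S$ is $\Delta$-separated, every interval $[t,t/\Delta]$ contains one.*

(b) *For $0<\kappa\le1$ there is $c_1(\kappa)>0$ with the following property. If $t$ is good, $D_{2Lt}\subset\Omega$ and $z_0\in S\cap D_{Lt}$, then the peripheral discs of radius less than $10\kappa t$ cover a subset of $D(z_0,\kappa t)$ of area at least $c_1(\kappa)t^2$.*

*Proof.* (a) If $t$ is not good, two peripheral discs with radii $10t<r\le r'$ meet $\overline D_t$. By (P2), no third disc of radius at least $r$ meets $\overline D_{r/10}$. Hence $r/10$ is good. At most one closed peripheral disc contains $0$, so (P1) gives $r\to0$ as $t\to0$. In the separated case $\Delta r/3\le2t$, so $r/10\in[t,t/\Delta]$.

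(b) Rescale so that $t=1$. By (P2), at most two peripheral discs of radius at least $10\kappa$ meet $D(z_0,\kappa)$. Each omits $z_0$, so each covers at most half of $D(z_0,\kappa)$. The smaller discs cover almost all of the rest.

If no $c_1$ existed, there would be a sequence of configurations in which each of the two large discs covers asymptotically half of $D(z_0,\kappa)$. Along a subsequence these discs converge to complementary half-planes. Neither disc contains $0$, so $0$ lies on the common boundary line. Both discs then eventually meet $\overline D_1$ and have radius greater than $10$. This contradicts goodness. ∎

## 3. A maximum principle and an area bound

Write $\operatorname{wind}(v,C,y)$ for the winding number of $v|_C$ about $y\notin v(C)$. We use two facts about a circle $C=\partial B$ of radius $r$.

**(W1)** *If $v_1,v_2$ are orientation-preserving homeomorphisms of $C$ onto round circles, then $\operatorname{wind}(v_1-v_2,C,y)\ge0$ whenever it is defined.*

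This is the Circle Index Lemma [HS93], restated in [M12, Lemma 7.2]. If the circles $v_1(C)$ and $v_2(C)+y$ coincide, the winding number is $1$. Indeed $e^{i\phi}-e^{i\theta}=e^{i\theta}(e^{i(\phi-\theta)}-1)$, and the last factor has negative real part.

**(W2)** *If $v$ is $C^1$ along $C$ and $|v'-\lambda|\le|\lambda|/8$ there, with $\lambda\neq0$, then $\operatorname{wind}(v,C,y)=1$ for all $y$ in an open disc of area $|\lambda|^2|B|/4$.*

Indeed, $v$ differs on $C$ from a map $\lambda z+\text{const}$ by at most $\pi r|\lambda|/8<r|\lambda|/2$.

Let $f$ be admissible and $p$ buried. On $S\setminus\{p\}$ define
$$u_p(z)=\frac{f'(p)}{f(z)-f(p)}-\frac1{z-p}=-\frac{R_f(p,z)}{f[p,z]},\tag{2}$$
and put
$$A_i(p)=\int_{\mathbb C}\operatorname{wind}(u_p,C_i,y)\,dA(y).$$
The integrand is nonnegative by (W1).

Call a bounded open set $G$ with $\overline G\subset\Omega$ *saturated* if it contains every peripheral disc that it meets. Then $\partial G\subset S$. If $D$ is a disc with $\overline D\subset\Omega$, the union of $D$ and the peripheral discs meeting $D$ is saturated. We call it the *saturation* of $D$.

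**Lemma 5.** *Let $f$ be admissible, $G$ saturated and $p\in G$ buried.*

(a) *$|u_p|\le\max_{\partial G}|u_p|$ on $(S\cap G)\setminus\{p\}$.*

(b) *If $u_p|_{\partial G}$ is $\Lambda$-Lipschitz, then $\sum_{B_i\subset G}A_i(p)\le\Lambda^2|G|$.*

*Proof.* Normalize so that $p=f(p)=0$ and $f'(0)=1$. Put $u=u_0$ and $K=S\cap\overline G$. We write $\deg(v,G,y)$ for the Brouwer degree of any continuous extension of $v|_{\partial G}$ to $\overline G$.

Since $u$ is locally Lipschitz, $u(K\setminus\{0\})$ has area zero. We claim that for every $y$ outside this set,
$$\sum_{B_i\subset G}\operatorname{wind}(u,C_i,y)\le\deg(u,G,y).\tag{3}$$

Put
$$v(z)=z(u(z)-y)=\frac z{f(z)}-1-yz,\qquad v(0)=0.$$
This function is continuous on $K$, vanishes there only at $0$, and satisfies $|v(K)|=0$. Extend $v|_K$ continuously to $\overline G$. For $\zeta\notin v(K)$, additivity of the degree gives
$$\sum_{B_i\subset G}\operatorname{wind}(v,C_i,\zeta)=\deg(v,G,\zeta).\tag{4}$$
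If $\zeta\ne-1$, every term on the left is nonnegative. This follows from (W1), because $C_i$ does not wind around $0$ and
$$\frac{v(z)-\zeta}z=\frac1{f(z)}-\frac{1+\zeta}z-y.$$

Fix a finite set $I_0$ of indices with $B_i\subset G$. For all sufficiently small $\zeta$,
$$\operatorname{wind}(v,C_i,\zeta)=\operatorname{wind}(u,C_i,y)\quad(i\in I_0),\qquad\deg(v,G,\zeta)=1+\deg(u,G,y).$$
The second identity holds because the degree at $0$ of a product is the sum of the degrees of its factors.

The function $v$ is not constant near $0$. So by (P3) there are points $z_0\ne0$ arbitrarily near $0$ with $v'(z_0)\ne0$. By (P1) and (W2), some small disc $B_j\subset G$ near $z_0$, with $j\notin I_0$, satisfies $\operatorname{wind}(v,C_j,\zeta)=1$ for an open set of $\zeta$. These $\zeta$ satisfy $|\zeta|\le\max_{C_j}|v|$, which is as small as we wish. Choose one outside $v(K)$. Then (4) gives
$$1+\sum_{i\in I_0}\operatorname{wind}(u,C_i,y)\le1+\deg(u,G,y).$$
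Since $I_0$ was arbitrary, (3) follows.

For (b), let $U$ be a $\Lambda$-Lipschitz extension of $u|_{\partial G}$, given by Kirszbraun's theorem. Integrating (3) and using the area formula gives
$$\sum_{B_i\subset G} A_i(0)\le\int_G|\operatorname{Jac}U|\le\Lambda^2|G|.$$

For (a), put $M=\max_{\partial G}|u|$ and suppose $|u(q)|>M$. Follow the ray from $q$ away from $0$ until it first meets $\partial G$. The detour of this segment lies in $K\setminus\{0\}$. It must contain a point $z_0$ with $|u(z_0)|>M$ and $u'(z_0)\ne0$, and necessarily $z_0\in G$. By (P1) and (W2), the left side of (3) is positive for almost every $y$ in some nonempty open subset of $\{|y|>M\}$. The right side is zero there, a contradiction. ∎

## 4. Proof of Theorem 1

Call an admissible map $f$ **$(s,\delta)$-normalized** if $0$ is buried, $f(0)=0$, $f'(0)=1$, and

- **(N1)** $D_s\subset\Omega$, $\ \tilde\Omega\subset D_{1/(4\delta)}$ and $\delta s\le1/10$;
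- **(N2)** $|R_f(p,q)|\le\delta$ for all distinct $p,q\in S\cap D_s$;
- **(N3)** $\sum_{B_i\subset D_s}A_i(0)\le\delta^2$.

Replacing $f$ by $f(tz)/t$ turns an $(s,\delta)$-normalized map into an $(s/t,\delta t)$-normalized one.

**Proposition 6.** *Let $f$ be $(s,\delta)$-normalized. There are $b\in\mathbb C$ with $|b|\le2\delta$ and $0<s'\le s/2$ such that $g=f/(1-bf)$, possibly extended by one reflection as in (P5), is $(s',\delta/2)$-normalized. If $S$ is $\Delta$-separated, we may take $s'\ge\vartheta s$, where $\vartheta>0$ depends only on $\Delta$.*

*Proof.* Let $\varepsilon\in(0,1)$ be a small absolute constant, to be fixed in Step 4. The constants implicit in $O(\cdot)$ below are absolute and do not depend on $\varepsilon$.

Put
$$u=u_0=\frac1f-\frac1z,\qquad k(z)=\frac{f(z)}z,\qquad\psi=z^2u'=1-\frac{f'}{k^2},$$
with $k(0)=1$ and $\psi(0)=0$. On $S\cap D_s$, conditions (N1) and (N2) give $|k-1|\le1/10$. Away from $0$ they also give $|u|\le2\delta$ and $|k'(z)|=|R_f(z,0)|\le\delta$. By (1) and (P3), both $f'$ and $k$ are $2\delta$-Lipschitz on $S\cap D_{s/2}$. Hence
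$$\psi\text{ is }20\delta\text{-Lipschitz on }S\cap D_{s/2}.\tag{5}$$

**Step 1: a scale at which $\psi$ is small.** Call a good scale $t\le s/(4L)$ *flat* if $|\psi|\le\varepsilon\delta t$ on $S\cap D_{Lt}$.

Suppose a good scale $t\le s/(4L)$ is not flat. Choose $z_0\in S\cap D_{Lt}$ with $|\psi(z_0)|>\varepsilon\delta t$. Then $|z_0|\ge\varepsilon t/20$ by (5), and $|u'(z_0)|\ge\varepsilon\delta/(L^2t)$.

On $S\cap\overline D(z_0,21\kappa t)$, both $\psi(z)/\psi(z_0)$ and $z/z_0$ are within $420\kappa/\varepsilon$ of $1$. So we can fix $\kappa=\kappa(\varepsilon)$ so small that $21\kappa t\le|z_0|/2$ and $|u'-u'(z_0)|\le|u'(z_0)|/8$ on this set.

The discs provided by Lemma 4(b) lie in $D(z_0,21\kappa t)$. By (W1) and (W2), each satisfies $A_i(0)\ge|u'(z_0)|^2|B_i|/4$. Therefore the peripheral discs contained in the annulus
$$\{\varepsilon t/40\le|z|\le2Lt\}$$
contribute at least $c_2\delta^2$ to the sum in (N3), where $c_2=c_2(\varepsilon)>0$.

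Choose good scales $s/(4L)\ge t_1>t_2>\cdots$ with $t_{j+1}\le\varepsilon t_j/(100L)$. Their annuli are disjoint, so one of the first $\lfloor1/c_2\rfloor+1$ scales is flat. Call it $t$. In the separated case, Lemma 4(a) lets us choose each $t_j$ within a factor $\Delta$ of its upper bound. Then $t/s$ is bounded below in terms of $\Delta$ and $\varepsilon$.

Rescale so that $t=1$, keeping the notation $s,\delta$, and put $\eta=\varepsilon\delta$. Now $s\ge4L$, $\eta\le\varepsilon$, and
$$|\psi|\le\eta\quad\text{on }S\cap D_L.\tag{6}$$

**Step 2: the Möbius correction.** The unit circle cannot lie in a single peripheral disc, so it contains a point $z_1\in S$. Put $b=u(z_1)$, so that $|b|\le2\delta$. We claim that
$$z(u(z)-b)=O(\eta)\quad\text{on }(S\cap D_L)\setminus\{0\}.\tag{7}$$

First let $|z|\le1$. Take the ray from $0$ pointing away from the centre of the exceptional disc, or any ray if there is no such disc. Join $z$ to this ray along the circle of radius $|z|$ about $0$, moving away from the exceptional disc. Join $z_1$ to the ray in the same way, and connect the two arcs along the ray. The resulting path lies in $\overline D_1\setminus\{0\}$ and avoids the exceptional disc. In the coordinate $w=1/z$ its length is at most $8/|z|$.

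Take the detour of this path in the $w$-plane, where the peripheral discs are still round discs because $0$ is buried. In the $z$-plane, every disc involved meets $\overline D_1$ and has radius at most $10$. So the detour stays in $S\cap\overline D_{21}$. There $|du/dw|=|\psi|\le\eta$, and hence $|u(z)-b|\le13\eta/|z|$.

If $1<|z|<L$, follow the detour of $[z,0]$ until it first meets the unit circle. This path lies in $\overline D_{|z|}$, has length at most $2L$, and $|u'|\le\eta$ along it. Together with the first case, this proves (7).

Put $g=f/(1-bf)$, so that $1/g=1/f-b$. By (N1), $g$ is admissible and its target domain lies in $D_{1/(2\delta)}$. By (6) and (7), on $S\cap D_L$ we have
$$g(z)=\frac z{1+z(u-b)}=z+O(\eta),\qquad g'(z)=\frac{1-\psi}{(1+z(u-b))^2}=1+O(\eta).\tag{8}$$

**Step 3: removing a very large disc.** We show that, after at most one reflection, the saturation $G$ of $D_{1/2}$ satisfies
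$$\overline G\subset\overline D_{2001},\qquad g-\mathrm{id}\text{ is }O(\eta)\text{-Lipschitz on }S^*\cap\overline G.\tag{9}$$
Here $S^*=S$ if no reflection is made.

If every peripheral disc meeting $D_{1/2}$ has radius at most $10^3$, then (9) follows directly from (8) and (P3).

Otherwise the exceptional disc $B=D(c,r)$ meets $D_{1/2}$ and has $r>10^3$. Extend $g$ by the reflection $\sigma$ in $\partial B$. For $x\in B\setminus\{c\}$,
$$|x-c|^2|\sigma x|^2-r^2|x|^2=(|c|^2-r^2)(|x-c|^2-r^2)\le0.$$
If $x\in B\cap D_{100}$, then $|x-c|\ge r/2$, and so $|\sigma x|\le2|x|$. This has two consequences.

- We have $D_{100}\subset\Omega^*$ and $S^*\cap D_{100}\subset Y\cup\sigma Y$, where $Y=S\cap D_{200}$.
- A peripheral disc of $S^*$ meeting $D_{1/2}$ is $B_i$ or $\sigma B_i$ for some $B_i\ne B$ meeting $D_1$. Since $\sigma$ is $1$-Lipschitz outside $B$, its radius is at most $10$. Thus $\overline G\subset\overline D_{21}$.

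Choose points of $\partial B$ with moduli $1/2$, $1$ and $3/2$. Let $m$ be the Möbius map agreeing with $g$ at these points. It depends smoothly on the three points and their images. So by (8), both $m$ and $m^{-1}$ differ from the identity by $O(\eta)$ in $C^1(D_{300})$.

The reflection in $g(\partial B)=m(\partial B)$ is $m\sigma m^{-1}$. Hence on $\sigma Y$ the extension of $g$ is $m\circ\sigma h\sigma$, where $h=m^{-1}g$. For $x\in Y$ we have $h(x)=x+O(\eta)$, $h'(x)=1+O(\eta)$, $|x-c|\ge r$ and $|\sigma x|\le202$. Therefore $\sigma h(x)=\sigma x+O(\eta)$ and
$$(\sigma h\sigma)'(\sigma x)=\overline{h'(x)\Big(\frac{x-c}{h(x)-c}\Big)^2}=1+O(\eta).$$
So $g'=1+O(\eta)$ on $S^*\cap D_{100}$, and (P3) gives (9).

**Step 4: conclusion.** Now let $u_p$ and $A_i$ refer to $g$ on $S^*$. By (9), $g'$ and the difference quotients of $g$ are $1+O(\eta)$ on $S^*\cap G$, and the difference quotients remain so on $S^*\cap\overline G$.

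If $p\in S^*\cap D_{1/4}$ is buried and $q\in\partial G$, then $|q-p|\ge1/4$, and so
$$u_p(q)=\frac{g'(p)-g[p,q]}{g[p,q](q-p)}=O(\eta).$$
By Lemma 5(a) and (2), $R_g(p,q)=O(\eta)$ for all $q\in S^*\cap G$ with $q\ne p$. Buried points are dense, so this holds for all distinct $p,q\in S^*\cap D_{1/4}$.

By (9), the function $u_0=(z-g)/(zg)$ is $O(\eta)$-Lipschitz on $\partial G$. Lemma 5(b) gives $\sum_{B_i\subset G}A_i(0)=O(\eta^2)$.

Since $\eta=\varepsilon\delta$, a sufficiently small absolute $\varepsilon$ makes these two bounds at most $\delta/2$ and $\delta^2/4$. Reflection does not enlarge the target domain, so (N1) holds too. Thus $g$ is $(1/4,\delta/2)$-normalized. In the original scale, $s'=t/4$. ∎

*Proof of Theorem 1.* Fix $p_0\in S$. The assertions are local, so by (P5) we may assume that $p_0$ is buried.

Choose $r$ with $\overline D(p_0,2r)\subset\Omega$, and let $G$ be the saturation of $D(p_0,2r)$. For buried $p\in D(p_0,r)$, the functions $u_p|_{\partial G}$ are uniformly bounded and uniformly Lipschitz. By Lemma 5, (2) and the density of buried points, $R_f$ is bounded on pairs in $S\cap D(p_0,r)$. Also, $\sum_{B_i\subset G}A_i(p)$ is bounded uniformly in $p$. Hence there is one $\delta_0$ such that the maps
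$$F(z)=\frac{f(p+z)-f(p)}{f'(p)}$$
satisfy (N2) and (N3) with $\delta=\delta_0$ whenever $D(p,s)\subset D(p_0,r)$.

Restrict $f$ to a small Jordan neighbourhood of $p_0$ as in (P4), so that the target domains of these maps lie in $D_{1/(4\delta_0)}$. Then choose $s_0$ small. For every buried $p\in D(p_0,s_0)$, the map $F$ is now $(s_0,\delta_0)$-normalized.

Iterate Proposition 6. We obtain $(s_n,2^{-n}\delta_0)$-normalized maps $F_n$, with $s_n\le2^{-n}s_0$, such that on the domain of $F$
$$F=m_n\circ F_n,\qquad m_n(w)=\frac w{1+\beta_nw},\qquad|\beta_n|\le4\delta_0.$$
Direct calculation gives
$$R_F(x,y)=m_n'(F_n(x))\,R_{F_n}(x,y)-\frac{\beta_nF_n[x,y]^2}{(1+\beta_nF_n(x))^2(1+\beta_nF_n(y))}.$$

For $x,y\in D_{s_n}$ we have $|\beta_nF_n|\le5\delta_0s_n\le1/2$ and $F_n[x,y]=1+O(\delta_0s_n)$. Since $\delta_0s_n\le2^{-n}$, it follows that
$$R_F(x,y)=-\beta_n+O(2^{-n}\delta_0).$$
So the oscillation of $R_f$ over pairs of distinct points of $S\cap D(p,s_n)$ is at most a constant times $2^{-n}$. The constant does not depend on $p$ or $n$.

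Taking $p=p_0$ shows that $R_f$ has a limit at $(p_0,p_0)$. As $p_0$ was arbitrary, $R_f$ extends continuously to $S\times S$. By (1), $f''(p)=2R_f(p,p)$.

Separation persists under restriction and reflection. So in the $\Delta$-separated case $s_n\ge\vartheta^ns_0$ for every $p$ as above. The oscillation bound then gives $|f''(q)-f''(p)|\le\text{const}\cdot|q-p|^\alpha$ near $p_0$, with $\alpha=\log2/\log(1/\vartheta)$. This holds first for buried $p$, and then for all $p$ by continuity. ∎

## 5. Proof of Theorem 2

Let $M_f(p)$ be the Möbius map whose value and first two derivatives at $p$ agree with those of $f$. It depends smoothly on $(p,f(p),f'(p),f''(p))$, and hence continuously on $p$. If $M_f$ is constant on a set, then $f$ is Möbius on that set.

**Lemma 7.** *Let $D\subset\Omega$ be a disc meeting $S$. Let $h:S\cap D\to\mathbb R$ be Lipschitz, and $\lambda$-Lipschitz on each $C_i\cap D$ for the Euclidean distance. Then $h$ has a $\lambda$-Lipschitz extension to $D$.*

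*Proof.* Extend $h$ from $C_i\cap D$ to $B_i\cap D$ with constant $\lambda$, by McShane's formula. Splitting a segment at its first and last points in $S$ shows that the resulting function is Lipschitz on $D$. Its gradient has norm at most $\lambda$ almost everywhere, because $|S|=0$. ∎

**Proposition 8.** *Let $f$ be admissible and $V\subset\Omega$ open. If $f''$ is locally Lipschitz on $S\cap V$, then $f$ is locally Möbius there.*

*Proof.* The function $N=f''/f'$ is locally Lipschitz on $S\cap V$. At almost every point of each $C_i\cap V$ it has a derivative $N'=dN/dz$ along $C_i$. Wherever it does, define the Schwarzian $\Sigma=N'-N^2/2$.

On a peripheral circle, write $z=c+re^{i\theta}$ and $f(z)=\tilde c+\tilde re^{i\phi(\theta)}$. The chain rule for Schwarzians gives
$$-(z-c)^2\,\Sigma(z)+\tfrac12=\tfrac12\phi'^2+\frac{\phi'''}{\phi'}-\tfrac32\Big(\frac{\phi''}{\phi'}\Big)^2.$$
In particular,
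$$(z-c)^2\,\Sigma(z)\in\mathbb R.\tag{10}$$

It suffices to show that $\Sigma=0$ wherever it is defined. Indeed, $N$ then solves $N'=N^2/2$ along each arc of $C_i\cap V$. By uniqueness for ordinary differential equations, $M_f$ is constant on that arc. Lemma 7 with $\lambda=0$, applied to local coordinates of $M_f$, shows that $M_f$ is locally constant.

Suppose instead that $\Sigma\ne0$ somewhere, and let $\varepsilon>0$ be small. The implicit constants below are absolute.

**Normalization.** Choose a disc $W\subset V$ on which $N$ is Lipschitz and $\Sigma\not\equiv0$. Choose $p\in W$ at which $|\Sigma(z)|\operatorname{dist}(z,\partial W)$ exceeds $(1+\varepsilon)^{-1}$ times its supremum over $W$. Then $|\Sigma|\le(1+\varepsilon)|\Sigma(p)|$ near $p$.

After precomposing with a similarity, we may assume that $p=0$, that the peripheral circle through $0$ is tangent to the real axis, and that $|\Sigma(0)|=1$. By (10), $\Sigma(0)=\pm1$. Put
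$$H(z)=\Sigma(0)\big(N(z)-N(0)-\tfrac12N(0)^2z\big),\qquad h=\operatorname{Re}H.$$
By (10) and the continuity of $N$, in a small neighbourhood of $0$ we have, along every peripheral circle,
$$H'(c+re^{i\theta})=a(\theta)e^{-2i\theta}+E(\theta),\qquad a\text{ real},\quad|a|\le1+\varepsilon,\quad|E|\le\varepsilon.\tag{11}$$
Consequently
$$\Big|\frac{dh}{d\theta}-r\,a(\theta)\sin\theta\Big|\le\varepsilon r.\tag{12}$$

**The Lipschitz constant of $h$.** The integral of $|\sin\theta|$ over an interval of length $2\gamma\le\pi$ is at most $2\sin\gamma$, and the corresponding chord has length $2r\sin\gamma$. Integrating (12) over shorter arcs therefore shows that, near $0$, $h$ is $(1+3\varepsilon)$-Lipschitz on each peripheral circle. By Lemma 7, $h$ extends to a $(1+3\varepsilon)$-Lipschitz function on a disc $D$ about $0$. Take $D$ so small that $f'$ has a continuous logarithm on $S\cap D$.

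**The mean of $\partial_xh$ on a peripheral disc.** Let $B=D(c,r)$ be peripheral with $\overline B\subset D$. Then
$$\oint_{\partial B}(z-c)\,dH=-\oint_{\partial B}H\,dz=-\Sigma(0)\oint_{\partial B}d\log f'=0.$$
By (11), this gives $\int_0^{2\pi}a\,d\theta=O(\varepsilon)$. Green's formula, integration by parts and (12) now give
$$\begin{aligned}\int_B\partial_xh\,dA&=-\oint_{\partial B}r\sin\theta\,dh=-r^2\int_0^{2\pi}a\sin^2\theta\,d\theta+O(\varepsilon r^2)\\&=\frac{r^2}2\int_0^{2\pi}a\cos2\theta\,d\theta+O(\varepsilon r^2)\le(2+O(\varepsilon))r^2.\end{aligned}$$
Since $2/\pi<2/3$, for small $\varepsilon$ this is at most $\frac23|B|$.

Let $t$ be a small good scale and put $\rho=21t$. By Lemma 4(b) with $z_0=0$ and $\kappa=1$, the peripheral discs contained in $D_\rho$ have total area at least $c_1(1)t^2$. Elsewhere $\partial_xh\le1+3\varepsilon$. Hence
$$\frac1{|D_\rho|}\int_{D_\rho}\partial_xh\,dA\le1+3\varepsilon-c_3,\tag{13}$$
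where $c_3>0$ is absolute.

**The opposite inequality.** We have $H(0)=0$ and $H'(0)=1$ along a circle tangent to the real axis. Since $h$ is Lipschitz, $h(x)=x+o(|x|)$ as $x\to0$ in $\mathbb R$.

Put $x_0=\rho/\sqrt\varepsilon$. If $t$ is small enough, then $\pm x_0\in D$ and $|h(\pm x_0)\mp x_0|\le\varepsilon x_0$. For $|z|\le\rho$ we have $|x_0\mp z|\le x_0\mp\operatorname{Re}z+\rho^2/x_0$. So the inequalities
$$h(x_0)-(1+3\varepsilon)|x_0-z|\le h(z)\le h(-x_0)+(1+3\varepsilon)|x_0+z|$$
give $h(z)=\operatorname{Re}z+O(\sqrt\varepsilon\rho)$ on $\overline D_\rho$. By Green's formula, the left side of (13) is $1+O(\sqrt\varepsilon)$. For small $\varepsilon$ this contradicts (13). ∎

*Proof of Theorem 2.* The set $X$ is closed in $S$, hence locally compact. If it were empty, $M_f$ would be locally constant on the connected set $S$, and $f$ would be Möbius.

On $S\setminus X$ we have $f'''=3(f'')^2/(2f')$, and the right side is locally bounded on all of $S$. If $p$ were isolated in $X$, then $f''$ would be Lipschitz near $p$ by (P3). This would contradict Proposition 8.

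The set of $p\in X$ with $\operatorname{lip}f''(p)<\infty$ is the union of the relatively closed sets
$$X_k=\{p\in X:\ |f''(q)-f''(p)|\le k|q-p|\text{ for all }q\in S\text{ with }|q-p|<1/k\}.$$
Suppose $X\cap D\subset X_k$ for some disc $D$ meeting $X$, with $\overline D\subset\Omega$. Then $\operatorname{lip}f''$ is bounded on $S\cap D$. By (P3), $f''$ is locally Lipschitz there, and Proposition 8 gives $X\cap D=\emptyset$, a contradiction.

So each $X_k$ is nowhere dense in $X$. By Baire's theorem, the complement of their union is a dense $G_\delta$ in $X$. It is uncountable because $X$ has no isolated points. ∎

## 6. Proof of Theorem 3

Call an admissible map *$n$-controlled* on a disc $D$ if, on $S\cap D$,
$$|f|,\ |f'|,\ 1/|f'|,\ |R_f|\le n,\qquad|f''(p)-f''(q)|\le n\,\omega(|p-q|).$$
Fix a metric on the Möbius group inducing its topology.

Let $T$ be a closed equilateral triangle of side $\ell$, and let $D_T$ be the concentric disc of radius $2\ell$. For $0<\tau\le1/2$, the *$\tau$-discs* of $T$ are the three discs of radius $(1-\tau)\ell/2$ centred at its vertices. Let $\Gamma(T,\tau)$ be the union of their three boundary arcs in $T$.

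**Lemma 9.** *For each $n$ there is $\ell_0(n)>0$ with the following property. Given $T$ of side $\ell\le\ell_0(n)$ and $\varepsilon>0$, the statement below holds for all sufficiently small $\tau$.*

*If $f$ is admissible, $\overline D_T\subset\Omega$, the $\tau$-discs of $T$ are peripheral, and $f$ is $n$-controlled on $D_T$, then $\operatorname{diam}M_f(\Gamma(T,\tau))\le\varepsilon$.*

*Proof.* Suppose there are counterexamples $f_k$, on sets $S_k$, with $\tau_k\to0$. The boundaries of the $\tau_k$-discs converge to three mutually tangent circles $Z_1,Z_2,Z_3$. Parametrize all these circles by angle.

By Arzelà–Ascoli, we may assume that $f_k,f_k',f_k''$ converge uniformly on each of the three circles. The limits $f,f',f''$ are successive derivatives along each $Z_j$. By equicontinuity they are single-valued at the points of tangency.

The bounds on $R_{f_k}$ and $1/|f_k'|$ allow a fixed affine change of coordinates in source and target with the following effect. The triangle $T$ has side $1$ and centre $0$. For large $k$, the function $f_k-\mathrm{id}$ has supremum norm and Lipschitz constant $O(n^2\ell_0)$ on $S_k\cap D_T$.

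Let $m$ be the Möbius map agreeing with $f$ at the three points of tangency. Choose $\ell_0(n)$ so small that $f$ is injective and $m^{-1}$ is $C^1$-close to the identity on $D_{10}$.

The sets $f(Z_j)$ are circles, and by injectivity each pair meets in exactly one point. Three mutually tangent circles with distinct points of tangency are determined by those points, as one sees by sending one of them to $\infty$. So $m(Z_j)=f(Z_j)$. On $Z_j$ the map $m^{-1}f$ therefore has the form $\theta\mapsto\phi_j(\theta)$, with $\phi_j'>0$.

Extend $m^{-1}f_k-\mathrm{id}$ from $S_k\cap D_T$ to maps $v_k:\mathbb C\to\mathbb C$ with uniformly bounded Lipschitz constants. Let $W_k$ be $T$ with its three $\tau_k$-discs removed. Its boundary consists of three arcs and three segments of length $\tau_k$. For every peripheral disc $B\subset W_k$, (W1) gives
$$\int_B\operatorname{Jac}v_k\,dA=\int_{\mathbb C}\operatorname{wind}(v_k,\partial B,y)\,dA(y)\ge0.$$
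Any other peripheral disc meeting $W_k$ meets one of the three segments. By (P2), for large $k$ it has radius less than $10\tau_k$. So these discs have total area $O(\tau_k^2)$. Since $|S_k|=0$,
$$0\le\liminf_k\int_{W_k}\operatorname{Jac}v_k\,dA=\liminf_k\frac12\operatorname{Im}\oint_{\partial W_k}\overline{v_k}\,dv_k.\tag{14}$$

The three segments contribute $o(1)$ to the last integral. On the arcs, $v_k$ converges in $C^1$ to $v=\frac12(e^{i\phi_j}-e^{i\theta})$, and
$$\operatorname{Im}(\bar v\,dv)=\tfrac14(1+\phi_j')\big(1-\cos(\phi_j-\theta)\big)\,d\theta.$$
(Positivity arguments of this kind go back to Shiffman [Sh].) In $\partial W_k$ the arcs are traversed clockwise about their centres. So (14) forces $v=0$ on all three arcs.

Thus $f=m$ on the arcs, and hence also $f'=m'$ and $f''=m''$ there. Therefore $M_{f_k}\to m$ uniformly on $\Gamma(T,\tau_k)$, a contradiction. ∎

*Proof of Theorem 3.* Let $U_1$ be the unit disc, and put $V_k=D_{k/(k+1)}$. Suppose $U_n$ has been obtained from $U_1$ by removing finitely many disjoint closed discs. Each $U_n\cap V_k$ is a round disc minus finitely many disjoint closed round discs, so it is connected or empty. For each $k\le n$ for which it is nonempty, choose a continuum $K_{n,k}\subset U_n\cap V_k$ that is $1/n$-dense in it.

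Tile the plane by equilateral triangles of side $\ell_n\le\min(\ell_0(n),1/n)$. Let $\mathcal T_n$ be the set of tiles $T$ with $\overline D_T\subset U_n$. Take $\ell_n$ so small that:

- the tiles in $\mathcal T_n$ cover at least half the area of $U_n$;
- every tile meeting $K_{n,k}$ satisfies $\overline D_T\subset U_n\cap V_k$.

Choose $\tau_n\le1/2$ so that Lemma 9 holds for all $T\in\mathcal T_n$ with $\varepsilon=1/(n\,\#\mathcal T_n)$. Remove the closed $\tau_n$-discs of these tiles from $U_n$ to obtain $U_{n+1}$. They cover more than a fifth of each tile in $\mathcal T_n$, so $|U_{n+1}|\le\frac9{10}|U_n|$.

Let $S$ be the unit disc minus the open discs of all stages. It is a relative Schottky set of area zero.

Let $f$ be as in the theorem, and fix $k$ with $S\cap V_k\neq\emptyset$. By Theorem 1 and the hypothesis on $f''$, the map $f$ is $n$-controlled on $V_k$ for all large $n$.

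Any two tiles meeting the continuum $K_{n,k}$ are joined by a chain of such tiles in which consecutive tiles share an edge. (If $K_{n,k}$ contains a vertex, it meets all six tiles at that vertex.) Tiles sharing an edge have intersecting sets $\Gamma(T,\tau_n)$. So by Lemma 9, $M_f$ has oscillation at most $1/n$ on the union of the sets $\Gamma(T,\tau_n)$ over the tiles meeting $K_{n,k}$.

This union lies in $S\cap V_k$. Every point of $S\cap V_k$ lies in the closure of $U_n\cap V_k$, and so is within $2/n$ of the union. Letting $n\to\infty$ and using the continuity of $M_f$, we find that $M_f$ is constant on $S\cap V_k$. Since $k$ was arbitrary, $f$ is Möbius. ∎
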